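\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\I}{{\bf 1}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\nc}{\newcommand}
\nc{\R}{{\mathbb R}}
\nc{\N}{{\mathbb N}}
\nc{\BP}{\mathbb{P}}
\nc{\BE}{\mathbb{E}}
\nc{\BX}{\mathbb{X}}
\nc{\BH}{\mathbb{H}}
\nc{\cA}{{\mathcal A}}
\nc{\cB}{{\mathcal B}}
\nc{\cL}{{\mathcal L}}
\nc{\cQ}{{\mathcal Q}}
\nc{\cU}{{\mathcal U}}
\nc{\cX}{{\mathcal X}}
\nc{\dint}{{\rm d}}
\nc{\Id}{{\rm Id}}
\nc{\eps}{\varepsilon}

\begin{document}

\title{A dimension-free Berry-Esseen bound for\\ multivariate Poisson U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
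We study vectors of U-statistics of a Poisson process with intensity measure $t\lambda$ on a general measurable space. Last, Penrose, Schulte and Th\"ale proved a central limit theorem with rate $t^{-1/2}$ for smooth test functions and square integrable kernels. When the limiting covariance matrix is invertible, we obtain this rate uniformly over all convex sets, with a constant that does not depend on the number of components. The $n$-th chaos kernel needs only a moment of order $(2n+1)/(2n-1)$, so the variance may be infinite, and for no $n\ge2$ can this order be lowered. The proof uses a smoothing distribution built mainly from a small part of the Poisson process itself. The result is applied to intersection processes of Poisson flats.
\end{abstract}

\noindent
\textit{MSC (2020) subject classifications:} Primary: 60F05; 60G55 Secondary: 60D05; 60H07

\section{Introduction}\label{secintro}

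Let $\lambda$ be a $\sigma$-finite measure on a measurable space $(\BX,\cX)$ and let $\eta_t$ be a Poisson process with intensity measure $t\lambda$, $t>0$. After centring and scaling, a vector of $\ell$ U-statistics of $\eta_t$ of orders at most $m$ takes the form
\begin{equation}\label{chaos}
\hat F_t=\sum_{n=1}^m t^{1/2-n}I_{n,t}(f_n),
\end{equation}
where $I_{n,t}$ is the $n$-fold Wiener-It\^o integral and the kernels $f_n:\BX^n\to\R^\ell$ are symmetric and integrable. Let $N$ be a centred Gaussian vector with covariance matrix $C=\int f_1f_1^\top\dint\lambda$. Last, Penrose, Schulte and Th\"ale \cite[Theorem 5.2]{LPST} showed that $d_3(\hat F_t,N)=O(t^{-1/2})$ if $f_1\in L^3(\lambda)$ and all $f_n$ are square integrable. The distance $d_3$ is defined through test functions with bounded second and third derivatives.

In the present paper we replace $d_3$ by the \textit{convex distance} $d_c$, the largest discrepancy between the probabilities of a convex set. For invertible $C$ we prove that
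\begin{equation}\label{main}
d_c(\hat F_t,N)\le \frac{c_m}{\sqrt t}\sum_{n=1}^m\int|C^{-1/2}f_n|^{p_n}\,\dint\lambda^n,
\qquad p_n:=\frac{2n+1}{2n-1},
\end{equation}
where $c_m$ depends only on $m$. Thus the test functions are indicators, there is no factor depending on the dimension $\ell$, and the exponents $3,5/3,7/5,\ldots$ allow $\hat F_t$ to have infinite variance. The first exponent is the classical one, and we show that each of the others is optimal. For singular $C$ the convex distance need not tend to zero. In that case we obtain the rate $t^{-1/2}$ for smooth test functions under the same moment conditions.

For a single square integrable Poisson U-statistic, bounds in the Wasserstein and Kolmogorov distances were given in \cite{ReitznerSchulte,Schulte,ET}. Schulte and Yukich \cite{SY} treated the convex distance for general vectors of Poisson functionals. Their bound involves moments of the difference operators up to order six and a factor $\ell^5$. Trauthwein \cite{Trauthwein} needs only moments of order $2+\eps$, but works with smooth test functions. For nonlinear statistics of independent variables, Shao and Zhang \cite{SZ} bounded $d_c$ with a factor $\ell^{1/2}$ in front of the third moments, and Cai, Yang and Zhang \cite{CYZ} recently reduced it to $\ell^{1/4}$. In both papers the size of the nonlinear part enters to first order. Without second moments this size is in general of larger order than $t^{-1/2}$, so these bounds do not give \eqref{main} even for fixed $\ell$.

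Two further lines of work are close to \eqref{main}. For sums of independent vectors, Ling \cite{Ling} and Zhilova \cite{Zhilova} have just removed the factor $\ell^{1/4}$ from the bound of Bentkus \cite{Bentkus}. The linear case $m=1$ of \eqref{main} follows from their results. For real-valued U-statistics of an i.i.d.\ sample, moment conditions of the type used here go back to Koroljuk and Borovskich \cite[Chapter 6]{KB} and Friedrich \cite{Friedrich}. In that setting the exponent $5/3$ is optimal \cite{BGZ}, and for order two a weak moment suffices \cite{Borovskikh}. We do not pursue weak moments, nor the fourth-moment bounds of \cite{CYZ,Zhilova}, which can be smaller in high dimensions when they apply. To our knowledge, \eqref{main} is the first extension of the dimension-free bound to U-statistics, and the first bound of order $t^{-1/2}$ over convex sets that covers multivariate U-statistics with infinite variance.

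The proof has the classical outline of smoothing, gradual replacement by Gaussian variables and a recursive inequality, as in \cite{Goetze,Bentkus,Raic}. From Ling \cite{Ling} we take three ideas: smoothing widths that depend on the direction through truncated covariance matrices, the application of Ball's perimeter bound to sections, and an approximate integration by parts based on small jumps. We combine them in a recursive construction of a smoothing distribution, whose effect on Hilbert space valued functions is controlled independently of $\ell$. Most of this distribution comes from a small part of the Poisson process. The main work is to detach that part from the nonlinear terms, one scale at a time, and to exploit a cancellation between the first and the second chaos.

The paper is organized as follows. Section \ref{secprel} fixes the notation. Section \ref{secinter} contains the interpolation formulae and Section \ref{secsmooth} the smoothing estimates. In Section \ref{seccentral} we prove \eqref{main} and the optimality of the exponents. Section \ref{secflats} treats Poisson flat processes.

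\section{Preliminaries}\label{secprel}

All Hilbert spaces are real and separable, and $|\cdot|$ denotes their norm. In particular, matrices and tensors carry the Hilbert-Schmidt norm. If $\varphi$ maps $\R^\ell$ into a Hilbert space $\BH$, then $\nabla^j\varphi$ takes values in $(\R^\ell)^{\otimes j}\otimes\BH$, and $\|\varphi\|_\infty:=\sup_z|\varphi(z)|$. For $w\in\R^\ell$ and a random vector $X$ we put
$$
\Delta_w\varphi(z):=\varphi(z+w)-\varphi(z),\qquad T_X\varphi(z):=\BE\varphi(z+X).
$$
These operators commute with each other and with $\nabla$. By $Z,Z_1,Z_2,\ldots$ we denote standard Gaussian vectors in $\R^\ell$, independent of each other and of everything else.

We often use Bessel's inequality in the following form. If $\varrho$ is a measure, $a$ is an $\R^\ell$-valued function with $\int aa^\top\dint\varrho\le s^2\Id$ and $\varphi$ is $\BH$-valued, then
\begin{equation}\label{bessel}
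\Big|\int a\otimes\varphi\,\dint\varrho\Big|\le s\,\|\varphi\|_{L^2(\varrho)}.
\end{equation}
For $\BH=\R$ this follows from the Cauchy-Schwarz inequality, and in general by summing squares over an orthonormal basis of $\BH$.

Let $\eta$ be a Poisson process with intensity measure $\lambda$ and factorial measures $\eta^{(k)}$, see \cite{LP}. For symmetric and integrable $g:\BX^n\to\R^\ell$ the Wiener-It\^o integral is given pathwise by
\begin{equation}\label{WI}
I_n(g):=\sum_{k=0}^n(-1)^{n-k}\binom nk\int g\,\dint(\eta^{(k)}\otimes\lambda^{n-k}),
\end{equation}
and $I_0$ is the identity on constants. The Mecke formula gives $\BE|I_n(g)|\le2^n\int|g|\,\dint\lambda^n$. With the difference operator $D_xH:=H(\eta+\delta_x)-H(\eta)$ we have $D_xI_n(g)=nI_{n-1}(g(x,\cdot))$ and, for bounded $H$,
\begin{equation}\label{mecke}
\BE[I_1(g)\otimes H]=\int g(y)\otimes\BE D_yH\,\lambda(\dint y).
\end{equation}

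The convex distance between two random vectors in $\R^\ell$ is
$$
d_c(X,Y):=\sup\{|\BP(X\in A)-\BP(Y\in A)|:A\subset\R^\ell\text{ convex and Borel}\}.
$$
It is invariant under invertible linear maps. By inner regularity it is enough to consider compact convex sets. Applying the portmanteau theorem to such sets and to their open neighbourhoods shows that
\begin{equation}\label{lsc}
d_c(X,Z)\le\liminf_{j\to\infty}d_c(X_j,Z)\quad\text{if $X_j\to X$ in distribution}.
\end{equation}
Write $A\ominus B:=\{z:z+B\subset A\}$. We need the following consequence of Ball's bound for the Gaussian perimeter \cite{Ball}, see \cite[Proposition 1.1 and Theorem 1.2]{Raic}. If $\gamma_d$ is the standard Gaussian measure on $\R^d$, $A\subset\R^d$ is closed and convex and $B$ is the centred closed ball of radius $\rho$, then
\begin{equation}\label{ball}
\gamma_d\big((A+B)\setminus A\big)+\gamma_d\big(A\setminus(A\ominus B)\big)\le c\,d^{1/4}\rho
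\end{equation}
with an absolute constant $c$.

From now on $c$ denotes a positive constant that depends at most on the maximal order $m$ and may change from line to line.

\section{Interpolation formulae}\label{secinter}

In this section and the next, $\BX$ is a finite set. We fix symmetric functions $g_n:\BX^n\to\R^\ell$, $n=1,\ldots,m$, where we may assume that $m\ge2$, and put
\begin{equation}\label{beta}
\beta:=\sum_{n=1}^m\int|g_n|^{p_n}\,\dint\lambda^n .
\end{equation}
For a measure $\mu$ on $\BX$ with masses $\mu_x$, let
$$
F_\mu:=\sum_{n=1}^mI_n(g_n),\qquad L_\mu:=I_1(g_1),
$$
where the integrals refer to a Poisson process with intensity measure $\mu$. Let $G_\mu$ be a centred Gaussian vector with covariance matrix $\int g_1g_1^\top\dint\mu$. Whenever such vectors are added, they are taken to be independent. Thus $L_\mu+L_{\mu'}$ is distributed as $L_{\mu+\mu'}$, and similarly for $G$.

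The first lemma combines the perturbation formula for Poisson processes (cf.\ \cite[Chapter 19]{LP}) with an inequality of von Bahr-Esseen type \cite{vBE}.

\begin{lemma}\label{lemdiff}
If $\varphi\in C^1(\R^\ell)$ has a polynomially bounded gradient, then
\begin{equation}\label{diff}
\frac{\partial}{\partial\mu_x}\BE\varphi(F_\mu)
=\BE\big[\varphi(F_\mu+D_xF_\mu)-\varphi(F_\mu)-\langle\nabla\varphi(F_\mu),D_xF_\mu\rangle\big].
\end{equation}
Moreover, under the intensity measure $\mu$, every symmetric $g:\BX^n\to\R^\ell$ with $n\le m$ satisfies
\begin{equation}\label{vbe}
\BE|I_n(g)|^p\le c\int|g|^p\,\dint\mu^n,\qquad 1<p\le2.
\end{equation}
\end{lemma}
\begin{proof}
The vector $F_\mu$ is a polynomial in finitely many independent Poisson variables and their means, so we may differentiate the series for $\BE\varphi(F_\mu)$ term by term. The Poisson weights contribute $\BE D_x\varphi(F_\mu)$. For fixed $\eta$, \eqref{WI} gives $\partial I_n(g)/\partial\mu_x=-nI_{n-1}(g(x,\cdot))$, that is, $\partial F_\mu/\partial\mu_x=-D_xF_\mu$. This proves \eqref{diff}.

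The gradient of $\varphi=|\cdot|^p$ is H\"older continuous of order $p-1$ with an absolute constant. Hence $\varphi(z+w)-\varphi(z)-\langle\nabla\varphi(z),w\rangle\le c|w|^p$. Under the intensity measure $\theta\mu$, $0\le\theta\le1$, formula \eqref{diff} therefore yields
$$
\frac{\dint}{\dint\theta}\BE|I_n(g)|^p\le c\int\BE|I_{n-1}(g(x,\cdot))|^p\,\mu(\dint x),
$$
and \eqref{vbe} follows by induction on $n$.
\end{proof}

We write
$$
R_x:=D_xF_\mu-g_1(x)=\sum_{n=2}^mR_{n,x},\qquad R_{n,x}:=nI_{n-1}(g_n(x,\cdot)),
$$
and $\chi(w):=\min\{|w|,|w|^{5/3}\}$. Note that $\chi(w+w')\le c(\chi(w)+\chi(w'))$ and that $\chi(w)\le|w|^{p_n}$ for $n\ge2$. For $\mu\le\lambda$ we thus obtain from \eqref{vbe} that
\begin{equation}\label{Rmom}
\int\BE|R_{n,x}|^{p_n}\,\lambda(\dint x)\le c\beta,\qquad\int\BE\chi(R_x)\,\lambda(\dint x)\le c\beta.
\end{equation}

Let $\varphi\in C^3(\R^\ell)$ have bounded derivatives of orders one to three. For three measures $\mu,\mu',\mu''$ put
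$$
\Phi:=\BE\varphi(F_\mu+L_{\mu'}+G_{\mu''}),\qquad u:=T_{L_{\mu'}}T_{G_{\mu''}}\varphi,\qquad U:=T_{F_\mu}u,
$$
and, with $w=g_1(x)$,
\begin{align*}
\cA_x&:=\BE\big[u(F_\mu+w+R_x)-u(F_\mu+w)-\langle\nabla u(F_\mu+w),R_x\rangle\big],\\
\cB_x&:=\BE\langle\Delta_w\nabla u(F_\mu),R_x\rangle,\\
\cL_x&:=U(w)-U(0)-\langle\nabla U(0),w\rangle-\tfrac12\nabla^2U(0)[w,w].
\end{align*}
Apply \eqref{diff} to $F_\mu$ and to $L_{\mu'}$, and use the heat equation $\partial\Phi/\partial\mu''_x=\frac12\nabla^2U(0)[w,w]$. This gives
\begin{equation}\label{transfer}
\frac{\partial\Phi}{\partial\mu_x}-\frac{\partial\Phi}{\partial\mu'_x}=\cA_x+\cB_x,\qquad
\frac{\partial\Phi}{\partial\mu'_x}-\frac{\partial\Phi}{\partial\mu''_x}=\cL_x.
\end{equation}
To \textit{transfer} a measure $\varrho$ from $F$ to $L$ means to follow the segment $(\mu-\theta\varrho,\mu'+\theta\varrho,\mu'')$, $0\le\theta\le1$. Along this segment $\Phi$ has derivative $-\int(\cA_x+\cB_x)\,\varrho(\dint x)$. For a transfer from $L$ to $G$ the integrand is $\cL_x$, and for one from $F$ to $G$ it is $\cA_x+\cB_x+\cL_x$. The identities \eqref{transfer} remain valid if $F_\mu$ is replaced by any finite sum $H_\mu$ of multiple integrals with fixed kernels and $R_x$ by $D_xH_\mu-g_1(x)$.

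Taylor's formula shows that
\begin{equation}\label{Lbound}
\int|\cL_x|\,\lambda(\dint x)\le\beta\,\|\nabla^3U\|_\infty .
\end{equation}
The next lemma takes care of all nonlinear terms except for
$$
\cQ_x:=\BE\langle\Delta_{g_1(x)}\nabla u(F_\mu),R_{2,x}\rangle .
$$

\begin{lemma}\label{lemeasy}
Let $\mu\le\lambda$ and $0<s\le1$. If $\|\nabla^ju\|_\infty\le s^{-j}$ for $j=1,2$, then
$$
\int|\cA_x+\cB_x-\cQ_x|\,\lambda(\dint x)\le c\beta s^{-13/7}.
$$
\end{lemma}
\begin{proof}
First,
\begin{equation}\label{Abound}
|\cA_x|\le2\,\BE\min\{|R_x|/s,|R_x|^2/s^2\}\le2s^{-5/3}\,\BE\chi(R_x).
\end{equation}
Next, $|\Delta_w\nabla u|\le2s^{-2}\min\{|w|,s\}\le2s^{-13/7}\min\{|w|,1\}^{6/7}$. For $n\ge3$ the exponent conjugate to $p_n$ is $n+1/2\ge7/2$, so Young's inequality gives
$$
|\Delta_w\nabla u|\,|R_{n,x}|\le2s^{-13/7}\big(|w|^3+|R_{n,x}|^{p_n}\big).
$$
The assertion follows from \eqref{Rmom}, since $5/3<13/7$.
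\end{proof}

\section{Smoothing estimates}\label{secsmooth}

In addition to the assumptions of Section \ref{secinter} we now suppose that
\begin{equation}\label{norm}
\int g_1g_1^\top\,\dint\lambda=\Id.
\end{equation}
The image $\nu$ of $\lambda$ under $g_1$ then satisfies $\int ww^\top\nu(\dint w)=\Id$ and $\int|w|^3\,\nu(\dint w)\le\beta$.

We call a random vector $X$ an \textit{$s$-smoother} if it has a non-degenerate Gaussian vector as an independent summand and
$$
\|\nabla T_X\varphi\|_\infty\le s^{-1}\|\varphi\|_\infty
$$
for every bounded measurable $\varphi$ with values in any Hilbert space. The Gaussian summand ensures that $T_X\varphi$ is smooth with bounded derivatives. Since the Hilbert space is arbitrary, the definition can be iterated: for $s$-smoothers $X_1,\ldots,X_j$,
\begin{equation}\label{iterate}
\|\nabla^jT_{X_1}\cdots T_{X_j}\varphi\|_\infty\le s^{-j}\|\varphi\|_\infty .
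\end{equation}
The formula $\nabla T_{sZ}\varphi(z)=s^{-1}\BE[Z\otimes\varphi(z+sZ)]$ and \eqref{bessel} show that $sZ$ is an $s$-smoother. Hence a Gaussian vector with covariance matrix at least $s^2\Id$ is a sum of $j$ independent $(s/\sqrt j)$-smoothers.

Adding $sZ$ to a random vector causes an error in $d_c$ that grows with $\ell$. We shall therefore let the small jumps of $L$ do most of the smoothing. For $r>0$ let $\lambda_{\le r}$ be the restriction of $\lambda$ to $\{|g_1|\le r\}$ and let $S_r:=\int_{|w|\le r}ww^\top\nu(\dint w)$. Let $P_r$ be the spectral projection of $S_r$ belonging to the eigenvalues less than $1/2$. The matrix $\Id-S_r$ is positive semidefinite with trace at most $\beta/r$, so
\begin{equation}\label{rank}
\operatorname{rank}P_r\le2\beta/r.
\end{equation}

\begin{lemma}\label{lemstep}
Let $r,s,\sigma>0$, and let $X$ be the independent sum of four $\sigma$-smoothers, $L_{s^2\lambda_{\le r}}$ and $sP_rZ$. Then every bounded measurable $\varphi$ with values in a Hilbert space satisfies
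$$
\|\nabla T_X\varphi\|_\infty\le\Big(\frac3s+\frac r{\sigma^2}+\frac{r^2}{\sigma^3}+\frac{\beta^{1/2}r^{5/2}}{\sigma^4}\Big)\|\varphi\|_\infty .
$$
\end{lemma}
\begin{proof}
Assume that $\|\varphi\|_\infty=1$, put $V:=T_X\varphi$ and fix $z\in\R^\ell$. By the definition of $P_r$,
$$
|\nabla V(z)|\le|P_r\nabla V(z)|+2|S_r\nabla V(z)|.
$$
We have $P_r\nabla V(z)=s^{-1}\BE[P_rZ\otimes\varphi(z+X)]$, which has norm at most $1/s$ by \eqref{bessel}. Write $\Delta_wV(z)=\nabla V(z)[w]+\rho(w)$. Then \eqref{mecke} gives
$$
s^{-2}\,\BE[L_{s^2\lambda_{\le r}}\otimes\varphi(z+X)]=S_r\nabla V(z)+\int_{|w|\le r}w\otimes\rho(w)\,\nu(\dint w).
$$
Two applications of \eqref{bessel} show that $|S_r\nabla V(z)|\le1/s+\|\rho\|$, where $\|\rho\|$ is the norm in $L^2(\nu)$ on $\{|w|\le r\}$. By \eqref{iterate}, $\|\nabla^jV\|_\infty\le\sigma^{-j}$ for $j\le4$. For $|w|\le r$ Taylor's formula thus yields
$$
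|\rho(w)|\le\frac r2\,|\nabla^2V(z)[w,\cdot]|+\frac{r^2}6\,|\nabla^3V(z)[w,\cdot,\cdot]|+\frac{|w|^4}{24\sigma^4}.
$$
Now $\int|\nabla^jV(z)[w,\cdots]|^2\,\nu(\dint w)=|\nabla^jV(z)|^2$ by \eqref{norm}, and $\int_{|w|\le r}|w|^8\,\nu(\dint w)\le\beta r^5$. Therefore $2\|\rho\|\le r\sigma^{-2}+r^2\sigma^{-3}+\beta^{1/2}r^{5/2}\sigma^{-4}$, which completes the proof.
\end{proof}

We use this lemma on a sequence of scales. Let $\eps:=2^{-15}$, let $K\ge2$, and define
$$
s_k:=K\beta\eps^{7k},\qquad r_k:=\beta\eps^{9k},\qquad k\in\N.
$$
As $\BX$ is finite, there is a $k_*\ge2$ with $P_{r_{k_*}}=\Id$. Put
\begin{equation}\label{xi}
\xi:=\sum_{k=1}^{k_*}2^ks_kP_{r_k}Z_k,\qquad
\pi_k:=\sum_{j=k}^{k_*-1}4^js_j^2\,\lambda_{\le r_j},\quad 1\le k\le k_*.
\end{equation}
Then $\xi$ is a non-degenerate Gaussian vector and $\pi_{k_*}=0$. If $K\beta\le1$, then $\pi_1\le\lambda/2$. Constants $c$ never depend on $K$.

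\begin{proposition}\label{propsmooth}
There is an absolute constant $K_0\ge4\eps^{-7}$ such that the following holds for $K\ge K_0$.
\begin{itemize}
\item[\rm(i)] For $1\le k\le k_*$, the vector $\xi+L_{\pi_k}$ is distributed as a sum of independent vectors, at least four of which are $(s_k/4)$-smoothers.
\item[\rm(ii)] Every random vector $Y$ independent of $\xi$ satisfies
$$
d_c(Y,Z)\le3\,d_c(Y+\xi,Z+\xi)+cK\beta .
$$
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $X_{k_*}:=s_{k_*}Z$. For $k<k_*$ let $X_k$ be the independent sum of four copies of $X_{k+1}$, of $L_{s_k^2\lambda_{\le r_k}}$ and of $s_kP_{r_k}Z$. We show by downward induction that $X_k$ is an $(s_k/4)$-smoother. This is clear for $k=k_*$. For $k<k_*$ apply Lemma \ref{lemstep} with $r=r_k$, $s=s_k$ and $\sigma=\eps^7s_k/4$. Since
$$
r_k/s_k=K^{-1}\eps^{2k},\qquad\beta^{1/2}r_k^{5/2}s_k^{-3}=K^{-3}\eps^{3k/2},
$$
the factor in that lemma is at most $4/s_k$ once $K$ exceeds an absolute constant. By \eqref{xi}, $\xi+L_{\pi_k}$ is distributed as the independent sum of $4^k$ copies of $X_k$ and of $\sum_{j<k}2^js_jP_{r_j}Z_j$.

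(ii) Let $d_k:=\operatorname{rank}P_{r_k}$, so that $d_k\le2\eps^{-9k}$ by \eqref{rank}. Let $B_k$ be the centred closed ball of radius $4^ks_kd_k^{1/2}$ in the range of $P_{r_k}$, and let $B:=B_1+\dots+B_{k_*}$. Chebyshev's inequality gives $q:=\BP(\xi\in B)\ge1-\sum_{k\ge1}4^{-k}=2/3$.

Let $A$ be compact and convex. We add the balls $2B_k$ to $A$, or subtract them from $A$, one at a time. At each step we apply \eqref{ball} to the sections parallel to the range of $P_{r_k}$ and use Fubini's theorem. This shows that $(A+2B)\setminus A$ and $A\setminus(A\ominus2B)$ have standard Gaussian measure at most
$$
\omega:=c\sum_k4^ks_kd_k^{3/4}\le cK\beta\sum_{k\ge1}(4\eps^{1/4})^k\le cK\beta.
$$
The rest is the usual smoothing argument. Put $M:=\BP(Y\in\cdot)-\BP(Z\in\cdot)$. For $z\in B$ we have $A\subset A+B-z\subset A+2B$, whence $M(A+B-z)\ge M(A)-\omega$. Thus
$$
d_c(Y+\xi,Z+\xi)\ge\BE M(A+B-\xi)\ge qM(A)-\omega-(1-q)\,d_c(Y,Z).
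$$
The inclusions $A\ominus2B\subset(A\ominus B)-z\subset A$ give the same lower bound with $-M(A)$ in place of $M(A)$. Taking the supremum over $A$ and using $2q-1\ge1/3$, we obtain (ii).
\end{proof}

Let $\cU_s$ be the class of all functions $u=T_{X_1}T_{X_2}T_{X_3}T_Y\I_A$, where $X_1,X_2,X_3$ are $s$-smoothers, $Y$ is any random vector and $A$ is compact and convex. Our bound for $\cQ_x$ at small scales rests on the fact that the derivatives of such a function are rarely large.

\begin{lemma}\label{lemQ}
Let $u\in\cU_s$, $\lambda/4\le\mu\le\lambda$ and $\alpha:=\min\{1,s+d_c(F_\mu,G_\mu)\}$. Then, for $0<r\le\infty$,
$$
\int_{|g_1|\le r}|\cQ_x|\,\lambda(\dint x)\le\frac{c\beta^{3/5}}{s^2}
\Big(\min\{r^{1/2},\alpha\beta^{1/2}\}+\alpha\beta s^{-1/2}\min\{1,r^2/s^2\}\Big)^{2/5}.
$$
\end{lemma}
\begin{proof}
Abbreviate $F:=F_\mu$, $G:=G_\mu$, $h:=T_Y\I_A$ and $v:=T_{X_3}h$. We first show that every positive semidefinite matrix $S$ satisfies
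\begin{equation}\label{energy0}
\BE|S^{1/2}\nabla v(F+z)|^2\le c\,\alpha|S|\,s^{-2},\qquad z\in\R^\ell.
\end{equation}
This is clear if $\alpha=1$. In general, consider
$$
e(z,z'):=\BE[h(F+z)h(F+z')]-\BE[h(G+z)h(G+z')].
$$
A product of two translates of $h$ is an average of indicators of convex sets, so $|e|\le d_c(F,G)$. Applying $\nabla T_{X_3}$ first in $z$ and then in $z'$, we get
\begin{equation}\label{compare}
\big|\BE[\nabla v(F+z)^{\otimes2}]-\BE[\nabla v(G+z)^{\otimes2}]\big|\le s^{-2}d_c(F,G).
\end{equation}
The function $v$ is also an average of indicators of convex sets, and so has total variation at most $2$ on every line. Since $G$ has a Gaussian vector with covariance matrix $\Id/4$ as an independent summand, integration along the lines parallel to $w$ gives $\BE|\langle w,\nabla v(G+z)\rangle|\le c|w|$. Taking $w=SZ$ and averaging over $Z$, we find that $\BE|S\nabla v(G+z)|\le c|S|$. As $|\nabla v|\le1/s$, it follows that $\BE|S^{1/2}\nabla v(G+z)|^2\le c|S|/s$. Together with \eqref{compare} this proves \eqref{energy0}.

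Now regard $z\mapsto S^{1/2}\nabla v(\cdot+z)$ as a function with values in the Hilbert space $L^2(\BP(F\in\cdot);\R^\ell)$, and apply $T_{X_1}T_{X_2}$ to it. By \eqref{iterate} and \eqref{energy0},
\begin{equation}\label{energy}
\BE|\nabla^j(S^{1/2}\nabla u)(F+z)|^2\le c\,\alpha|S|\,s^{-2j-2},\qquad j=1,2,\ z\in\R^\ell.
\end{equation}

Write $\Delta_w\nabla u(F)=\nabla^2u(F)w+\rho(w)$. For the first summand we take $S:=\int_{|w|\le r}|w|^{1/2}ww^\top\nu(\dint w)$. Then $S\le r^{1/2}\Id$, and $|S|\le\beta^{1/2}$ by \eqref{bessel}. Using $|\nabla^2u|\le s^{-2}$ and \eqref{energy}, we obtain
$$
\int_{|w|\le r}\BE|\nabla^2u(F)w|^{5/2}\,\nu(\dint w)\le s^{-1}\BE|S^{1/2}\nabla^2u(F)|^2\le cs^{-5}\min\{r^{1/2},\alpha\beta^{1/2}\}.
$$
The second summand has the two representations
$$
\rho(w)=\int_0^1\big(\nabla^2u(F+\theta w)-\nabla^2u(F)\big)w\,\dint\theta
=\int_0^1(1-\theta)\nabla^3u(F+\theta w)[w,w,\cdot]\,\dint\theta .
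$$
With $a(w):=s^{-2}|w|\min\{1,|w|/s\}$ they give $|\rho(w)|\le2a(w)$ and, by \eqref{energy} with $S=ww^\top$, also $\BE|\rho(w)|^2\le c\alpha a(w)^2$. Hence, for $|w|\le r$,
$$
\BE|\rho(w)|^{5/2}\le c\alpha a(w)^{5/2}\le c\alpha s^{-11/2}|w|^3\min\{1,r^2/s^2\}.
$$
H\"older's inequality with exponents $5/2$ and $5/3$ and \eqref{Rmom} complete the proof.
\end{proof}

At large scales we shall use the following pointwise estimates instead.

\begin{lemma}\label{lemgauss}
Let $G$ be Gaussian with covariance matrix at least $s^2\Id$, where $s\ge\beta/2$. Let $V:=T_G\varphi$ with $\|\varphi\|_\infty\le1$. Then, for all $z\in\R^\ell$,
\begin{align*}
\Big(\int|\Delta_w\nabla V(z)|^{5/2}\,\nu(\dint w)\Big)^{2/5}&\le c\beta^{1/5}s^{-2},\\
\Big(\iint|\Delta_w\Delta_{w'}\nabla V(z)|^{5/2}\,\nu(\dint w)\,\nu(\dint w')\Big)^{2/5}&\le c\beta^{2/5}s^{-3}.
\end{align*}
\end{lemma}
\begin{proof}
Let $T:=T_{sZ/\sqrt3}$, and let $h$ take values in a Hilbert space $\BH$, with $\|h\|_\infty\le1$. Then $|\Delta_wTh|\le c|w|/s$ and
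$$
|\Delta_wTh-\nabla Th[w]|\le c\min\{|w|/s,|w|^2/s^2\}\le c(|w|/s)^{3/2}.
$$
By \eqref{norm} it follows that $\int|\Delta_wTh(z)|^2\,\nu(\dint w)\le c(s^{-2}+\beta s^{-3})\le cs^{-2}$. In other words, $z\mapsto(\Delta_wTh(z))_w$ is an $L^2(\nu;\BH)$-valued function bounded by $c/s$, and the estimate can be applied to it once more.

We have $V=T^3h$ for some $h$ with $\|h\|_\infty\le1$. Use one factor $T$ for the gradient and one for each difference. The $j$-fold difference of $\nabla V$, $j=1,2$, then has norm at most $cs^{-j-1}$ in $L^2(\nu^j)$ and at most $c\beta^{j/3}s^{-j-1}$ in $L^3(\nu^j)$. The assertion follows from $\|\cdot\|_{5/2}\le\|\cdot\|_2^{2/5}\|\cdot\|_3^{3/5}$.
\end{proof}

\section{Central limit theorems}\label{seccentral}

We return to a general space $(\BX,\cX,\lambda)$ and to the Poisson processes $\eta_t$. For $i=1,\ldots,\ell$ let $f^{(i)}\in L^1(\lambda^{m_i})$ be symmetric, where $1\le m_i\le m$, and consider the U-statistics
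$$
F_t^{(i)}:=\int f^{(i)}\,\dint\eta_t^{(m_i)},\qquad
\hat F_t^{(i)}:=t^{1/2-m_i}\big(F_t^{(i)}-\BE F_t^{(i)}\big).
$$
(The deterministic prefactors allowed in \cite{LPST} cancel in the normalization.) Put
$$
f_n^{(i)}(x_1,\ldots,x_n):=\binom{m_i}n\int f^{(i)}(x_1,\ldots,x_n,\cdot)\,\dint\lambda^{m_i-n},\qquad n\le m_i,
$$
and $f_n^{(i)}:=0$ for $n>m_i$. By \cite[(4.3)]{LPST}, which needs only the integrability of $f^{(i)}$, the vector $\hat F_t:=(\hat F_t^{(1)},\ldots,\hat F_t^{(\ell)})$ is given by \eqref{chaos} with $f_n:=(f_n^{(1)},\ldots,f_n^{(\ell)})$. We assume that
\begin{equation}\label{ass}
\int|f_n|^{p_n}\,\dint\lambda^n<\infty,\qquad n=1,\ldots,m.
\end{equation}
Then $C:=\int f_1f_1^\top\dint\lambda$ is well defined, and $N$ denotes a centred Gaussian vector with this covariance matrix. Our main result is the following.

\begin{theorem}\label{thmain}
Assume \eqref{ass} and that $C$ is invertible. Then
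$$
d_c(\hat F_t,N)\le\frac{c_m}{\sqrt t}\sum_{n=1}^m\int|C^{-1/2}f_n|^{\frac{2n+1}{2n-1}}\,\dint\lambda^n,\qquad t>0,
$$
where the constant $c_m$ depends only on $m$.
\end{theorem}

\begin{remark}\rm
The assumptions of \cite[Theorem 5.2]{LPST} imply \eqref{ass}, because $L^1\cap L^2\subset L^{p_n}$ for $n\ge2$. The rate cannot be improved, since a Poisson variable with mean $t$ has atoms of order $t^{-1/2}$.
\end{remark}

Theorem \ref{thmain} is obtained by applying the next result to the measure $t\lambda$ and the kernels $g_n=t^{1/2-n}C^{-1/2}f_n$. Indeed, $n+(1/2-n)p_n=-1/2$ for every $n$.

\begin{theorem}\label{thgeneral}
Let $g_n:\BX^n\to\R^\ell$, $n=1,\ldots,m$, be symmetric and integrable, and assume \eqref{norm}. Then $F:=\sum_{n=1}^mI_n(g_n)$ satisfies $d_c(F,Z)\le c_m\beta$, with $\beta$ as in \eqref{beta}.
\end{theorem}

Before the proof we settle the case where a fraction $\beta$ of the intensity is already Gaussian. Convexity plays no role here.

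\begin{lemma}\label{lemtv}
Let $\BX$ be finite, assume \eqref{norm} and $\beta\le1$, and let $\lambda/2\le\mu\le\lambda$. If $\varphi:\R^\ell\to[-1,1]$ is smooth with bounded derivatives, then
$$
\big|\BE\varphi(F_{(1-\beta)\mu}+G_{\beta\mu})-\BE\varphi(G_\mu)\big|\le c\beta .
$$
\end{lemma}
\begin{proof}
Put $\Lambda:=1+\log(1/\beta)$ and
$$
b(y):=\sum_{n=2}^m\int|g_n(y,\cdot)|^{p_n}\,\dint\lambda^{n-1},\qquad y\in\BX,
$$
so that $\int b\,\dint\lambda\le\beta$. Fix $\tau\in[\beta,1]$ and let $T:=T_{G_{\tau\mu/2}}$.

We begin with a rough estimate. Let $H:=F+R_y$, where both terms are formed from the same Poisson process. This is again a finite sum of multiple integrals. We claim that
\begin{equation}\label{rough}
\big\|T_{H_{(1-\tau)\mu}}T\varphi-T_{G_{(1-\tau)\mu}}T\varphi\big\|_\infty\le c\big(\beta^{1/2}+\Lambda b(y)^{4/5}\big),
\end{equation}
and that the same holds for $H:=F$ with $0$ in place of $b(y)$. We may assume that $b(y)\le1$. Put $a:=\beta+b(y)$. The remainder
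$$
\tilde R_x:=D_xH-g_1(x)=R_x+\sum_{n=2}^mn(n-1)I_{n-2}(g_n(x,y,\cdot))
$$
satisfies $\int\BE\chi(\tilde R_x)\,\lambda(\dint x)\le ca$ by \eqref{vbe}, under any intensity measure below $\lambda$. (For $H=F$ take $\tilde R_x=R_x$ and $a=\beta$.) We apply \eqref{transfer} to
$$
\sigma\mapsto\BE\varphi(z+H_{(1-\sigma)\mu}+G_{(\sigma-\tau/2)\mu}),\qquad\tau\le\sigma\le1.
$$
The Gaussian summand has covariance matrix at least $\sigma\Id/4$. By \eqref{Lbound} and \eqref{Abound}, the terms $\cL_x$ and $\cA_x$ contribute at most $c\beta\sigma^{-3/2}+ca\sigma^{-5/6}$ to the derivative. In $\cB_x$, the event $\{|\tilde R_x|>1\}$ contributes at most $ca\sigma^{-1/2}$. Its complement contributes at most $c\beta^{1/5}a^{3/5}\sigma^{-1}$, by H\"older's inequality and Lemma \ref{lemgauss}. Integration over $\sigma$ gives the bound $c(\beta^{1/2}+\Lambda a^{4/5})$, and \eqref{rough} follows.

Next we estimate the derivative of $\Phi(\tau):=\BE\varphi(F_{(1-\tau)\mu}+G_{\tau\mu})$. Write $F:=F_{(1-\tau)\mu}$. In the notation of Section \ref{secinter} we have $u=T^2\varphi$, and \eqref{rough} shows that
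\begin{equation}\label{Usplit}
U=T_{G_\mu}\varphi+Te\quad\text{with}\quad\|e\|_\infty\le c\beta^{1/2}.
\end{equation}
Hence \eqref{Lbound} and Lemma \ref{lemeasy} yield
\begin{equation}\label{tv1}
\int|\cA_x+\cB_x+\cL_x-\cQ_x|\,\lambda(\dint x)\le c\beta\big(\tau^{-13/14}+\beta^{1/2}\tau^{-3/2}\big).
\end{equation}
To treat $\cQ_x$, put $e_y(z):=\BE\big[T\varphi(z+g_1(y)+F+R_y)-T\varphi(z+g_1(y)+F)\big]$. Then $\BE D_yu(z+F)=\Delta_{g_1(y)}U(z)+Te_y(z)$. As $R_{2,x}=2I_1(g_2(x,\cdot))$, formula \eqref{mecke} gives
\begin{equation}\label{Qsplit}
|\cQ_x|\le2\int|g_2(x,y)|\Big(|\Delta_{g_1(x)}\Delta_{g_1(y)}\nabla U(0)|+|\Delta_{g_1(x)}\nabla Te_y(0)|\Big)\lambda(\dint y).
\end{equation}
Suppose that $b(y)\le1$. Then $\BE|R_y|\le cb(y)^{3/5}$ by \eqref{vbe}, and $|\nabla T\varphi|\le2\beta^{-1/2}$. Combining this with both cases of \eqref{rough}, we obtain
$$
\|e_y\|_\infty\le c\min\{\beta^{-1/2}b(y)^{3/5},\beta^{1/2}\}+c\Lambda b(y)^{4/5}\le c\beta^{-1/6}b(y)^{2/5},
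$$
where the minimum was bounded by the geometric mean with weights $2/3$ and $1/3$. The final bound also holds if $b(y)>1$, since $|e_y|\le2$.

Now integrate \eqref{Qsplit} over $x$. We use H\"older's inequality in $(x,y)$ for the first summand and in $x$ for the second. By Lemma \ref{lemgauss} and \eqref{Usplit},
\begin{align*}
\int|\cQ_x|\,\lambda(\dint x)&\le c\beta\big(1+\beta^{1/2}\tau^{-3/2}\big)+c\beta^{1/5}\tau^{-1}\int b(y)^{3/5}\|e_y\|_\infty\,\lambda(\dint y)\\
&\le c\beta\big(1+\beta^{1/2}\tau^{-3/2}+\beta^{1/30}\tau^{-1}\big).
\end{align*}
Together with \eqref{tv1} this gives $\int_\beta^1|\Phi'(\tau)|\,\dint\tau\le c\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgeneral}.]
Suppose first that $\BX$ is finite, and put
$$
\delta:=\sup\{d_c(F_\mu,G_\mu):\lambda/4\le\mu\le\lambda\}.
$$
We shall prove that
\begin{equation}\label{recursion}
d_c(F,Z)\le c\,(K\beta+\delta/K),\qquad K\ge K_0.
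\end{equation}
We may assume that $K\beta\le1$. Let $\xi$ and $\pi_k$ be as in \eqref{xi}, and let $\bar\mu:=\lambda-\pi_1\ge\lambda/2$. Fix a compact convex set $A$ and put $\varphi:=T_\xi\I_A$. We follow $\BE\varphi(\cdot)$ along the chain
$$
F_\lambda\ \longrightarrow\ F_{\bar\mu}+L_{\pi_1}\ \longrightarrow\ F_{(1-\beta)\bar\mu}+L_{\pi_1}+G_{\beta\bar\mu}\ \longrightarrow\ G_\lambda .
$$

\textit{First step.} For $k=k_*-1,\ldots,1$, in this order, we transfer $4^ks_k^2\lambda_{\le r_k}$ from $F$ to $L$. During the transfer with index $k$, the measure belonging to $L$ is at least $\pi_{k+1}$. By Proposition \ref{propsmooth}(i) we therefore have $u\in\cU_s$ with $s:=s_{k+1}/4$. In Lemma \ref{lemQ} with $r=r_k$ we have $\alpha\le\min\{1,K\beta+\delta\}$ and
$$
\min\{r_k^{1/2},\alpha\beta^{1/2}\}\le(\alpha\beta)^{1/2}\eps^{9k/4},\qquad
\alpha\beta r_k^2s^{-5/2}\le c(\alpha\beta)^{1/2}\eps^{k/2}.
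$$
By Lemmas \ref{lemeasy} and \ref{lemQ}, the total change in this step is at most
$$
c\sum_{k\ge1}4^k\Big(\beta s_k^{1/7}+\beta^{4/5}(K\beta+\delta)^{1/5}\eps^{k/5}\Big)\le c\beta\,(K+\delta/\beta)^{1/5},
$$
because $s_k^{1/7}\le\eps^k$ and $4\eps^{1/5}=1/2$.

\textit{Second step.} We follow $F_{(1-\tau)\bar\mu}+L_{\pi_1}+G_{\tau\bar\mu}$ for $0\le\tau\le\beta$. Here $(1-\tau)\bar\mu\ge\lambda/4$. Using either the smoothers in $\xi+L_{\pi_1}$ or those in $G_{\tau\bar\mu}$, we see that $u\in\cU_s$ with
$$
s=s(\tau):=\max\{s_1/4,\sqrt{\tau/6}\}\ge\beta .
$$
Write $u=T_{X_1}T_{X_2}T_{X_3}h$ with $h=T_Y\I_A$, as in the definition of $\cU_s$. Then $T_{F_{(1-\tau)\bar\mu}}h$ and $T_{G_{(1-\tau)\bar\mu}}h$ differ by at most $\delta$, and the third derivative of the latter function is bounded by $c$. Hence $\|\nabla^3U\|_\infty\le c+\delta s^{-3}$ by \eqref{iterate}. In Lemma \ref{lemQ} with $r=\infty$, the expression in large brackets is at most $2\alpha\beta^{1/2}$, and $\alpha\le s(1+\delta/\beta)$. With \eqref{Lbound} and Lemma \ref{lemeasy}, the change in this step is thus at most
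\begin{align*}
&c\int_0^\beta\Big(\beta+\beta\delta s^{-3}+\beta s^{-13/7}+\beta^{4/5}(1+\delta/\beta)^{2/5}s^{-8/5}\Big)\dint\tau\\
&\qquad\le c\delta/K+c\beta\,(1+\delta/\beta)^{2/5}.
\end{align*}
Here we have used that $\int_0^\beta s^{-3}\dint\tau\le c/(K\beta)$ and $\int_0^\beta s^{-8/5}\dint\tau\le c\beta^{1/5}$.

\textit{Third step.} Lemma \ref{lemtv}, applied to $T_{L_{\pi_1}}\varphi$, takes us to $L_{\pi_1}+G_{\bar\mu}$ with an error of at most $c\beta$. We then transfer $\pi_1$ from $L$ to $G$. Since the covariance matrix of $G_{\bar\mu}$ is at least $\Id/2$, this costs at most $c\beta$ by \eqref{Lbound}.

Adding the three errors and taking the supremum over $A$, we get
$$
d_c(F+\xi,Z+\xi)\le c\delta/K+c\beta\,(K+\delta/\beta)^{1/2}\le c\,(K\beta+\delta/K).
$$
Now \eqref{recursion} follows from Proposition \ref{propsmooth}(ii).

We close the recursion in the manner of \cite{Raic}. For $\beta_0>0$ let $\kappa$ be the supremum of $d_c(F,Z)/\max\{\beta,\beta_0\}$ over all $\ell$, all finite spaces and all kernels $g_1,\ldots,g_m$ satisfying \eqref{norm}. Then $\kappa\le1/\beta_0<\infty$. If $\lambda/4\le\mu\le\lambda$, the covariance matrix $\Sigma$ of $G_\mu$ is at least $\Id/4$. The kernels $\Sigma^{-1/2}g_n$ satisfy \eqref{norm} with respect to $\mu$, and their quantity \eqref{beta} is at most $8\beta$. Therefore $\delta\le8\kappa\max\{\beta,\beta_0\}$, and \eqref{recursion} gives $\kappa\le cK+8c\kappa/K$. With $K:=\max\{K_0,16c\}$ we conclude that $\kappa\le2cK=:c_m$. Letting $\beta_0\to0$ proves the theorem for finite $\BX$.

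Finally, let $\BX$ be arbitrary and $\beta<\infty$. Approximate each $g_n$ in $L^1\cap L^{p_n}$ by symmetric linear combinations $g_{n,j}$ of indicators of rectangles with sides of finite measure. For fixed $j$ we may take all sides from one finite family of disjoint sets. By \eqref{WI}, $F_j:=\sum_nI_n(g_{n,j})$ is then a sum of multiple integrals on the finite space that indexes this family. As $j\to\infty$ we have $F_j\to F$ in $L^1(\BP)$ and $\Sigma_j:=\int g_{1,j}g_{1,j}^\top\dint\lambda\to\Id$. Applying the finite case to $\Sigma_j^{-1/2}F_j$ and using \eqref{lsc}, we obtain the result.
\end{proof}

If $C$ is singular, then $N$ lies in a proper subspace that $\hat F_t$ may avoid with high probability, so Theorem \ref{thmain} has no counterpart. For smooth test functions, however, \eqref{ass} is still sufficient.

\begin{proposition}\label{propsingular}
Assume \eqref{ass}, with $C$ arbitrary. Then there is a constant $\tilde c$, depending on the kernels, such that
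$$
|\BE\varphi(\hat F_t)-\BE\varphi(N)|\le\tilde c\,t^{-1/2},\qquad t\ge1,
$$
for all $\varphi\in C^3(\R^\ell)$ with $\|\nabla^j\varphi\|_\infty\le1$, $j=1,2,3$.
\end{proposition}
\begin{proof}
In the setting of Section \ref{secinter}, where \eqref{norm} is not assumed, transfer all of $\lambda$ from $F$ to $G$. The function $u$ inherits the bounds on the derivatives of $\varphi$. By \eqref{mecke},
$$
|\cQ_x|\le4|g_1(x)|\int|g_2(x,y)|\big(|g_1(y)|+\BE\min\{1,|R_y|\}\big)\,\lambda(\dint y).
$$
Put $\gamma:=\|g_1\|_{L^{5/2}(\lambda)}$ and note that $\min\{1,|w|\}^{5/2}\le\chi(w)$. H\"older's inequality, \eqref{Rmom}, \eqref{Lbound} and Lemma \ref{lemeasy} with $s=1$ give
$$
|\BE\varphi(F_\lambda)-\BE\varphi(G_\lambda)|\le c\beta+c\gamma\beta^{3/5}(\gamma+\beta^{2/5}).
$$
This extends to general $\BX$ by the approximation used above. For the measure $t\lambda$ and $g_n=t^{1/2-n}f_n$, the quantities $\beta$ and $\gamma$ are constant multiples of $t^{-1/2}$ and $t^{-1/10}$, respectively.
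\end{proof}

Our next result shows that the exponents in \eqref{ass} are optimal. For $n=2$ it is a Poisson analogue of the lower bound in \cite{BGZ}.

\begin{proposition}\label{propsharp}
Let $n\ge2$ and let $\lambda$ be Lebesgue measure on $\R$. There is a real-valued U-statistic of order $n$ with $C=1$ such that $f_1,\ldots,f_{n-1}$ are bounded with bounded support, $f_n\in L^p(\lambda^n)$ for all $p\in[1,p_n)$, and
$$
\limsup_{t\to\infty}\sqrt t\,d_c(\hat F_t,N)=\infty .
$$
\end{proposition}
\begin{proof}
For $j\in\N$ let $t_j:=4^j$ and $\theta_j:=(jt_j^{-1/2})^{1/n}\le1$. Choose disjoint intervals $B_0,B_1,\ldots$ with $\lambda(B_0)=1$ and $\lambda(B_j)=\theta_j/t_j$. Let $h_j$ equal $1$ on one half of $B_j$, $-1$ on the other half and $0$ elsewhere. Consider the kernel
$$
f:=\frac1n\I_{B_0}^{\otimes n}+\sum_{j=1}^\infty t_j^{n-1/2}h_j^{\otimes n}.
$$
Since $\int h_j\,\dint\lambda=0$, only the first summand contributes to $f_1,\ldots,f_{n-1}$, and $f_1=\I_{B_0}$. Moreover $f_n=f$ and
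$$
\int|f|^p\,\dint\lambda^n=n^{-p}+\sum_{j=1}^\infty j\,t_j^{(n-1/2)(p-p_n)}<\infty,\qquad1\le p<p_n.
$$
For $t=t_j$ we have $\hat F_t=V+W+Y$ with independent summands coming from $B_0$, from $B_j$ and from the other intervals. Theorem \ref{thmain} gives $d_c(V,N)\le ct_j^{-1/2}$. The variable $W=\int h_j^{\otimes n}\dint\eta_t^{(n)}$ equals $0$ if $B_j$ contains no point. It equals $n!$ if $B_j$ contains exactly $n$ points, all in the positive half. Each of these events has probability at least $e^{-1}(\theta_j/2)^n/n!$.

The function $q(z):=\BP(|N|\le1)-\BP(|N+z|\le1)$ vanishes at $0$ and is strictly increasing in $|z|$. As $\max\{|Y|,|Y+n!|\}\ge1$, we obtain
$$
\BP(|N|\le1)-\BP(|\hat F_t|\le1)\ge\BE q(W+Y)-ct_j^{-1/2}\ge\Big(\frac{q(1)}{e\,2^nn!}\,j-c\Big)t_j^{-1/2}.
$$
Letting $j\to\infty$ proves the assertion.
\end{proof}

\section{Poisson flat processes}\label{secflats}

Let $\eta_t$ be a stationary Poisson process of $k$-flats in $\R^d$ with intensity $t$ and a fixed directional distribution, see \cite{SW}. Its intensity measure has the form $t\lambda$, and the flats hitting a compact set have finite $\lambda$-measure. Let $\psi$ be a measurable function on the compact subsets of $\R^d$ with $\psi(\emptyset)=0$. As in \cite[Section 6]{LPST}, we consider for compact $B\subset\R^d$ the functional
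$$
\zeta_t(B):=\frac1{m!}\int\psi(B\cap E_1\cap\dots\cap E_m)\,\eta_t^{(m)}\big(\dint(E_1,\ldots,E_m)\big)
$$
of the intersection process of order $m$. Put $\hat\zeta_t(B):=t^{1/2-m}(\zeta_t(B)-\BE\zeta_t(B))$ and
$$
\psi_B(E):=\frac1{(m-1)!}\int\psi(B\cap E\cap E_2\cap\dots\cap E_m)\,\lambda^{m-1}\big(\dint(E_2,\ldots,E_m)\big).
$$
The $d_3$-bound in \cite[Theorem 6.1]{LPST} assumes a third moment of the full kernel. We need a third moment only for its average $\psi_B$.

\begin{theorem}\label{thflats}
Let $B_1,\ldots,B_\ell$ be compact sets such that, for every $i$, $\psi_{B_i}\in L^3(\lambda)$ and
$$
\int|\psi(B_i\cap E_1\cap\dots\cap E_m)|^{5/3}\,\lambda^m\big(\dint(E_1,\ldots,E_m)\big)<\infty .
$$
Assume that $\psi_{B_1},\ldots,\psi_{B_\ell}$ are linearly independent in $L^2(\lambda)$, and let $N$ be a centred Gaussian vector with covariances $\int\psi_{B_i}\psi_{B_j}\,\dint\lambda$. Then there is a constant $\tilde c$ such that
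$$
d_c\big((\hat\zeta_t(B_1),\ldots,\hat\zeta_t(B_\ell)),N\big)\le\tilde c\,t^{-1/2},\qquad t>0.
$$
\end{theorem}
\begin{proof}
We may restrict $\lambda$ to the flats hitting $B_1\cup\dots\cup B_\ell$, which makes it a finite measure. Jensen's inequality then gives $f_n\in L^{5/3}\subset L^{p_n}$ for $n\ge2$. Since $f_1^{(i)}=\psi_{B_i}$, Theorem \ref{thmain} applies.
\end{proof}

\begin{example}\rm
Consider isotropic lines in $\R^2$ and $m=2$. Fix $a>0$, let $\psi(\{z\}):=|z|^{-a}$ for $z\ne0$, and let $\psi$ vanish on all other sets. Then $\zeta_t(B)$ is the Riesz potential at the origin of the intersection points in $B$. Let $B_1,\ldots,B_\ell$ be discs with centre $0$ and distinct positive radii. Crofton's formula gives
$$
\psi_B(E)=\frac2\pi\int_{B\cap E}|z|^{-a}\,{\mathcal H}^1(\dint z),\qquad
\int\psi(B\cap E_1\cap E_2)^p\,\dint\lambda^2=\frac2\pi\int_B|z|^{-ap}\,\dint z,
$$
where ${\mathcal H}^1$ is length measure. For $a>1$ the function $\psi_{B_i}$ is bounded by a multiple of $\operatorname{dist}(0,E)^{1-a}$, and it follows that $\psi_{B_i}\in L^3(\lambda)$ for all $a<4/3$. These functions are linearly independent, because their supports are strictly nested. Theorem \ref{thflats} therefore gives the rate $t^{-1/2}$ in the convex distance for every $a<6/5$. By comparison, the assumption of \cite[Theorem 6.1]{LPST} holds only for $a<2/3$, and $\zeta_t(B_i)$ has infinite variance as soon as $a\ge1$.
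\end{example}

\end{document}
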